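\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\mv}{{\to}}
\newcommand{\am}[1]{\,[#1]}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title[Zero mass without rigidity]{Zero Mass without Rigidity on the Cubic Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua, M\"unch and Zhang conjectured that an asymptotically flat graph with nonnegative
Ollivier scalar curvature has nonnegative mass, and has zero mass only if it is the standard grid.
We disprove the conjecture in dimension three. We replace a rounded cube in $\Z^3$ by a finite graph,
which may contain any prescribed finite weighted graph, while keeping the scalar curvature nonnegative
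at every vertex. We also show that, in every dimension, the mass vanishes and nonnegative scalar curvature
forces the graph to be standard outside a finite set.
\end{abstract}

\maketitle

\section{Motivation and main results}

In \cite{HMZ}, Hua, M\"unch and Zhang proposed a version for graphs of the positive mass theorem of
Schoen and Yau \cite{SY} and Witten \cite{Witten}. Let $G=(V,E,w)$ be a connected, locally finite, simple graph
with positive edge weights $w$. Let $d$ be its combinatorial distance, and let
$\Delta f(x)=\sum_{y\sim x}w(x,y)(f(y)-f(x))$.
The Ricci curvature of an edge, due to Ollivier \cite{Ollivier09} and Lin, Lu and Yau \cite{LLY}, is
\begin{equation}\label{eq-kappa}
\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y)\ :\ f \text{ is $1$-Lipschitz},\ f(y)-f(x)=1\}
\end{equation}
in the form given by M\"unch and Wojciechowski \cite{MW}. The scalar curvature used in \cite{HMZ} is
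\begin{equation}\label{eq-R}
R(x)=\sum_{y\sim x}\kappa(x,y).
\end{equation}

The model space is the \emph{standard grid}, that is, $\Z^n$ with $w\equiv1$. For general weights on $\Z^n$, put
$a_i(x)=1-w(x,x+e_i)$ and
\begin{equation}\label{eq-Abs}
\Abs(x)=\sum_{i\ne j}\sum_{\pm}\Big(|a_i(x\pm e_j)-a_i(x)|+|a_i(x-e_i\pm e_j)-a_i(x-e_i)|\Big).
\end{equation}
Let $Q_r=\{\|x\|_\infty\le r\}$. The graph $G$ is \emph{asymptotically flat} of dimension $n\ge2$ if the following
two conditions hold.
\begin{itemize}
\item There is a weighted grid $(\Z^n,w)$ with $w=1+o(1)$, $\Abs=O(|x|^{-p})$ and $R=O(|x|^{-p})$ for some $p>n$.
\item For some finite $K\subset V$ and some $r_0$, the weighted graph induced on $V\setminus K$ is isomorphic to
$(\Z^n\setminus Q_{r_0},w)$, and no edge joins $K$ to $\Z^n\setminus Q_{r_0+1}$.
\end{itemize}
The mass is evaluated on large cubes. If $E_r$ is the set of edges leaving $Q_r$, and $\widetilde E_r$ is obtained by
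moving each of them one step outward along its own line, then
\begin{equation}\label{eq-mass}
\m(G)=\frac1{2^nn}\lim_{r\to\infty}\Big(\sum_{e\in E_r}w(e)-\sum_{e\in\widetilde E_r}w(e)\Big).
\end{equation}

The \emph{discrete positive mass conjecture} \cite[Conjecture 1.6]{HMZ} asserts that an asymptotically flat graph with
$R\ge0$ has $\m(G)\ge0$, with equality only for the standard grid. Two cases are proved in \cite{HMZ}: the case in which
$G$ is combinatorially $\Z^n$, and the case in which $\kappa\ge0$ on every edge. The remaining question is whether
$R\ge 0$ alone determines the graph inside $K$. In dimension three it does not.

\vspace{.3cm}

\noindent{\bf Theorem A.}
{\it Let $H$ be any finite weighted graph, possibly empty. There is an asymptotically flat graph $G$ of dimension three such that
\begin{itemize}
\item $G$ coincides with the standard grid outside a finite set, so $\m(G)=0$;
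\item $R\ge0$ at every vertex, and $R>0$ at some vertex;
\item $H$ is an induced weighted subgraph of $G$.
\end{itemize}
In particular, the discrete positive mass conjecture is false in dimension three.}

\vspace{.3cm}

The second result shows that every counterexample is a finite modification of the grid.

\vspace{.3cm}

\noindent{\bf Theorem B.}
{\it Every asymptotically flat graph $G$ of dimension $n\ge2$ has $\m(G)=0$. If $R\ge0$ outside a finite set, then all but
finitely many edges of $G$ have weight $1$.}

\vspace{.3cm}

Several comments are in order.

\begin{remark}
The two theorems decide both assertions of the conjecture for $n=3$: the inequality holds and the equality statement fails.
The example is exactly standard near infinity, so stronger decay conditions or another boundary sum in
\eqref{eq-mass} would not remove it. Its total scalar curvature can be made arbitrarily large.
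We do not decide the equality statement for $n\ne3$.
\end{remark}

\begin{remark}
The appendix of \cite{HMZ} gives counterexamples to rigidity when vertices are allowed to carry varying weights.
Theorem A uses trivial vertex weights, as the conjecture requires. By the result of \cite{HMZ} on Ricci curvature,
our graph must have edges with $\kappa<0$.
\end{remark}

\begin{remark}
It is well known that triangles increase $\kappa$; see Jost and Liu \cite{JL}. We use \emph{twins}: two vertices with the same
neighbors, joined by a very heavy edge. Twins have large positive scalar curvature, but they lower the
curvature of the vertices around them. We remove a rounded cube from $\Z^3$ and line the cavity with twins, one pair for each
domino in a tiling of its boundary. The triangles created by the dominoes then make up for the loss on the faces, along the edges,
and at the corners of the cube.
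\end{remark}

\begin{remark}
The proof of Theorem B sums the curvature over planar slices. For the use of planar slices in computing the mass of a
manifold, see Miao \cite{Miao}. Our slices are diagonal rather than parallel to the faces of $Q_r$.
The model with nonzero mass discussed in \cite[Section 2]{HMZ} does not conflict with Theorem B, since its weights are
constant along coordinate hyperplanes and do not tend to $1$.
\end{remark}

\begin{remark}
Every edge counts equally in \eqref{eq-R}, however small its weight, and this is the main difficulty in Theorem A.
If the terms of \eqref{eq-R} are weighted by $w$, rigidity fails in every dimension for a simpler reason.
This is shown in Section \ref{sec-weighted}.
\end{remark}

\section{Calculation around the cavity}\label{sec-cavity}

This section proves Theorem A. We temporarily allow edges of weight zero. They count in the definition of $d$,
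and $\kappa$ is still given by \eqref{eq-kappa}.

\subsection*{Two estimates}
The first estimate is the easy half of the duality between \eqref{eq-kappa} and optimal transport (see \cite{MW}).
Let $x\sim y$. Let $p$ range over the neighbors of $x$ other than $y$, and $q$ over the neighbors of $y$ other than $x$.
We call $w(x,p)$ the \emph{supply} at $p$ and $w(y,q)$ the \emph{demand} at $q$. A \emph{plan} is a function $\pi(p,q)\ge0$
whose leftovers
\[
\alpha(p)=w(x,p)-\sum_q\pi(p,q),\qquad \beta(q)=w(y,q)-\sum_p\pi(p,q)
\]
are nonnegative. Every plan gives
\begin{equation}\label{eq-plan}
\kappa(x,y)\ge 2w(x,y)+\sum_{p,q}\pi(p,q)\big(1-d(p,q)\big)-\sum_{p\not\sim y}\alpha(p)-\sum_{q\not\sim x}\beta(q).
\end{equation}
Indeed, for $f$ as in \eqref{eq-kappa},
\[
\begin{split}
\Delta f(x)-\Delta f(y)=\ &2w(x,y)+\sum_{p,q}\pi(p,q)\big(1+f(p)-f(q)\big)\\
&+\sum_p\alpha(p)\big(f(p)-f(x)\big)+\sum_q\beta(q)\big(f(y)-f(q)\big).
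\end{split}
\]
The difference $f(p)-f(x)=1+f(p)-f(y)$ is at least $-1$, and is at least $0$ if $p\sim y$. The last sum is treated in the same way.

Second, let $w$ and $w'$ be two systems of weights on the same edge set. They have the same $1$-Lipschitz functions, so
\begin{equation}\label{eq-cont}
|\kappa_w(x,y)-\kappa_{w'}(x,y)|\le\sum_{z\sim x}|w(x,z)-w'(x,z)|+\sum_{z\sim y}|w(y,z)-w'(y,z)|.
\end{equation}

\subsection*{The graph}
In this section we label the points of each coordinate axis by the nonzero integers, so that $-1$ and $1$ are neighbors.
We write $52\bar1$ for the lattice point $(5,2,-1)$, and so on. Let $\Gamma$ be the group of order $24$ generated by
the sign changes of the coordinates and by $\sigma(x_1,x_2,x_3)=(x_3,x_1,x_2)$. The function
\[
h(x)=\sum_{i=1}^3\max\{|x_i|-2,\,0\}
\]
is $\Gamma$-invariant and changes by at most $1$ along a lattice edge. A lattice point is \emph{outer} if $h\ge3$,
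and is a \emph{cell} if $h=2$. The $144$ cells are partitioned into $72$ \emph{dominoes}, namely the images under $\Gamma$ of
\[
A=\{422,421\},\qquad B=\{412,411\},\qquad C=\{332,331\}.
\]
The group acts freely on the dominoes. For a domino $D$ we write $D'=\sigma D$ and $D''=\sigma^2D$. We write
$\bar D$ and $\tilde D$ for its images under $x_3\mapsto-x_3$ and $x_2\mapsto-x_2$, respectively. For example,
\[
A'=\{242,142\},\quad B'=\{241,141\},\quad C'=\{233,133\},\quad C''=\{323,313\}.
\]
An outer point is \emph{adjacent} to $D$ if it is a lattice neighbor of a cell of $D$. That cell is unique, because
the lattice has no triangles.

Let $\rho$ be the symmetric $\Gamma$-invariant function on pairs of distinct dominoes with
\begin{equation}\label{eq-rho}
\begin{gathered}
\rho(A,B)=\rho(B,\tilde B)=2,\qquad \rho(A,\bar A)=\rho(B,\bar B)=1,\\
\rho(A,C'')=\tfrac12,\qquad \rho(C,\bar C)=\tfrac32,\qquad \rho(C,C')=\tfrac34,
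\end{gathered}
\end{equation}
and with $\rho=0$ off the orbits of these seven pairs. The seven orbits are distinct, so $\rho$ is well defined.

The vertices of $G$ are the outer points, two twins $D^1,D^2$ for each domino $D$, and two twins $u^1,u^2$ for each
vertex $u$ of $H$. The twins form the \emph{core}. The edges, with their initial weights, are as follows, where
$i,j\in\{1,2\}$ and $M\ge1$ is chosen last.
\begin{enumerate}
\item Lattice edges between outer points have weight $1$.
\item If an outer point $v$ is adjacent to $D$, then $v\sim D^i$ with weight $\frac12$.
\item For \emph{all} distinct dominoes $D,F$, we have $D^i\sim F^j$ with weight $\frac14\rho(D,F)$.
\item For all $u$ and $D$, we have $u^i\sim D^j$ with weight $0$.
\item If $u\sim z$ in $H$, then $u^i\sim z^j$ with weight $w_H(u,z)$.
\item Each pair of twins is joined by an edge of weight $M$.
\end{enumerate}
The edge set will not change, and the vertices $u^1$ induce a copy of $H$. We first estimate $R$ at the outer points with the
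initial weights. We then make two small changes, after which all weights are positive.

In a plan, an amount sent to or from a domino is divided equally between its twins. An amount sent from $D$ to $F$ goes
from $D^i$ to $F^i$, so it travels distance $1$ if $D\neq F$ and distance $0$ if $D=F$.

\subsection*{Edges between outer points}
Let $v$ and $v+e$ be outer, where adding a unit vector means taking one lattice step. For each of the four unit vectors
$e'\perp e$, send the amount $1$ from $v+e'$ to $v+e+e'$, replacing any cell by its domino. Each amount travels distance at most $1$.
The only leftovers are at $v-e$ and $v+2e$, and they total $2$. By \eqref{eq-plan},
\begin{equation}\label{eq-outer}
\kappa(v,v+e)\ge\#\big\{e' : \{v+e',\,v+e+e'\}\text{ is a domino}\big\}\ge0 .
\end{equation}
Hence $R\ge0$ at the points with $h\ge4$. We also obtain
\begin{equation}\label{eq-gains}
\kappa(522,521)\ge1,\quad\kappa(512,511)\ge1,\quad\kappa(432,431)\ge2,\quad\kappa(342,341)\ge1.
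\end{equation}

\subsection*{Edges from outer points to the core}
The points with $h=3$ form nine $\Gamma$-orbits. They are represented by the first nine rows of Table \ref{tab-nbrs}.
The last two rows are $423=\sigma^2(342)$ and $413=\sigma^2(341)$.

\begin{table}[ht]
\caption{Neighbors of the points with $h=3$.}\label{tab-nbrs}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
$v$ & outer neighbors & adjacent dominoes\\ \hline
$522$ & $622,\ 532,\ 523,\ 521,\ 512$ & $A$\\
$521$ & $621,\ 531,\ 522,\ 52\bar1,\ 511$ & $A$\\
$512$ & $612,\ 522,\ 5\bar12,\ 513,\ 511$ & $B$\\
$511$ & $611,\ 521,\ 5\bar11,\ 512,\ 51\bar1$ & $B$\\
$432$ & $532,\ 442,\ 433,\ 431$ & $A,\ C$\\
$431$ & $531,\ 441,\ 432,\ 43\bar1$ & $A,\ C$\\
$342$ & $442,\ 352,\ 343,\ 341$ & $A',\ C$\\
$341$ & $441,\ 351,\ 342,\ 34\bar1$ & $B',\ C$\\
$333$ & $433,\ 343,\ 334$ & $C,\ C',\ C''$\\ \hline
$423$ & $523,\ 433,\ 424,\ 413$ & $A,\ C''$\\
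$413$ & $513,\ 414,\ 423,\ 4\bar13$ & $B,\ C''$
\end{tabular}
\end{table}

For $v$ adjacent to $D$, put
\[
k(v,D)=\kappa(v,D^1)+\kappa(v,D^2)=2\kappa(v,D^1).
\]
We apply \eqref{eq-plan} with $x=v$ and $y=D^1$. We always keep the amount $\frac12$ fixed at $D^2$.
The leftover demand $M-\frac12$ at $D^2$ costs nothing, because $D^2\sim v$. Together with $2w(v,D^1)=1$,
this contributes $\frac32$ to the right side of \eqref{eq-plan}.

To describe the rest of the plan, we \emph{double all amounts}. An amount is shown in square brackets, and is
$1$ if no bracket is shown. The supply is then $2$ at each entry other than $D$ in the row of $v$ in Table \ref{tab-nbrs}.
By \eqref{eq-rho}, the demands are the entries other than $v$ in the list for $D$:
\begin{equation}\label{eq-demands}
\begin{array}{ll}
A:& 522,\ 521,\ 432,\ 431,\ 423,\ B\am2,\ \bar A,\ C''\am{\tfrac12};\\[3pt]
B:& 512,\ 511,\ 413,\ A\am2,\ \tilde B\am2,\ \bar B;\\[3pt]
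C:& 432,\ 431,\ 342,\ 341,\ 333,\ \bar C\am{\tfrac32},\ C'\am{\tfrac34},\ C''\am{\tfrac34},\ A'\am{\tfrac12}.
\end{array}
\end{equation}
Leftover supply costs nothing if it is at a domino or at an outer point adjacent to $D$. We call all other leftovers
\emph{charged}. Then \eqref{eq-plan} gives
\begin{equation}\label{eq-rule}
k(v,D)\ge3+(\text{amount fixed})-(\text{amount moved by distance}\le 2)-(\text{amount charged}),
\end{equation}
where moves of distance $1$ are not counted in the third term.

Up to $\Gamma$ there are thirteen pairs $(v,D)$, one for each outer point in each list in \eqref{eq-demands}.
Table \ref{tab-plans} gives a plan for each pair. Every move in its fourth column follows a path of length two.
The path passes through an outer point or, when it starts at $52\bar1$ or $43\bar1$, through $\bar A$.

\begin{table}[ht]
\caption{The thirteen plans, in doubled amounts.}\label{tab-plans}
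\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|P{1.3cm}|P{4.6cm}|P{2.9cm}|P{2.7cm}|c}
$v,\ D$ & fixed & distance $1$ & distance $\le2$ & charged & $k\ge$\\ \hline\hline
$522,\ A$ & $521$ & $532\mv432$, $523\mv423$, $512\mv B\am2$
 & $532\mv431$, $523\mv C''\am{\frac12}$ & $622\am2$, $523\am{\frac12}$, $\bar A$ & $-1$\\ \hline
$521,\ A$ & $522$ & $531\mv431$, $511\mv B\am2$, $52\bar1\mv\bar A$
 & $531\mv432$, $52\bar1\mv C''\am{\frac12}$ & $621\am2$, $52\bar1\am{\frac12}$, $423$ & $-1$\\ \hline
$432,\ A$ & $431$ & $532\mv522$, $433\mv423$, $C\mv B\am2$
 & $532\mv521$, $433\mv C''\am{\frac12}$ & $442\am2$, $433\am{\frac12}$, $\bar A$ & $-1$\\ \hline
$431,\ A$ & $432$ & $531\mv521$, $C\mv B\am2$, $43\bar1\mv\bar A$
 & $531\mv522$, $43\bar1\mv C''\am{\frac12}$ & $441\am2$, $43\bar1\am{\frac12}$, $423$ & $-1$\\ \hline
$423,\ A$ & $C''\am{\frac12}$ & $523\mv522$, $433\mv432$, $413\mv B\am2$, $C''\mv\bar A$
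 & $523\mv521$, $433\mv431$ & $424\am2$ & $-\frac12$\\ \hline\hline
$512,\ B$ & $511$ & $513\mv413$, $522\mv A\am2$, $5\bar12\mv\tilde B\am2$
 & none & $612\am2$, $513$, $\bar B$ & $0$\\ \hline
$511,\ B$ & $512$ & $521\mv A\am2$, $5\bar11\mv\tilde B\am2$, $51\bar1\mv\bar B$
 & none & $611\am2$, $51\bar1$, $413$ & $0$\\ \hline
$413,\ B$ & none & $513\mv512$, $423\mv A\am2$, $4\bar13\mv\tilde B\am2$, $C''\mv\bar B$
 & $513\mv511$ & $414\am2$ & $0$\\ \hline\hline
$432,\ C$ & $431$ & $442\mv342$, $433\mv333$, $A\mv\bar C\am{\frac32}$, $A\mv A'\am{\frac12}$
 & $442\mv341$, $433\mv C'\am{\frac34}$, $433\mv C''\am{\frac14}$ & $532\am2$, $C''\am{\frac12}$ & $-\frac12$\\ \hline
$431,\ C$ & $432$ & $441\mv341$, $43\bar1\mv\bar C\am{\frac32}$, $A\mv C'\am{\frac34}$, $A\mv C''\am{\frac34}$, $A\mv A'\am{\frac12}$
 & $441\mv342$ & $531\am2$, $43\bar1\am{\frac12}$, $333$ & $-\frac12$\\ \hline
$342,\ C$ & $341$, $A'\am{\frac12}$ & $442\mv432$, $343\mv333$, $A'\mv\bar C\am{\frac32}$
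 & $442\mv431$, $343\mv C'\am{\frac34}$, $343\mv C''\am{\frac14}$ & $352\am2$, $C''\am{\frac12}$ & $0$\\ \hline
$341,\ C$ & $342$ & $441\mv431$, $34\bar1\mv\bar C\am{\frac32}$, $B'\mv C'\am{\frac34}$, $B'\mv C''\am{\frac34}$, $B'\mv A'\am{\frac12}$
 & $441\mv432$ & $351\am2$, $34\bar1\am{\frac12}$, $333$ & $-\frac12$\\ \hline
$333,\ C$ & $C'\am{\frac34}$, $C''\am{\frac34}$
 & $433\mv432$, $343\mv342$, $C'\mv\bar C\am{\frac54}$, $C''\mv\bar C\am{\frac14}$, $C''\mv A'\am{\frac12}$
 & $433\mv431$, $343\mv341$ & $334\am2$ & $\frac12$\\ \hline
\end{tabular}
\end{table}

For instance, in the first row the amount fixed is $1$, the amount in the fourth column is $\frac32$, and the amount
charged is $\frac72$. The leftover supply at $521$ is free, since $521$ is adjacent to $A$.
So \eqref{eq-rule} gives $k(522,A)\ge3+1-\frac32-\frac72=-1$.

By symmetry, $k(342,A')=k(423,A)$, $k(341,B')=k(413,B)$, and $k(333,C')=k(333,C'')=k(333,C)$.
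Combining Table \ref{tab-plans} with \eqref{eq-outer} and \eqref{eq-gains}, we get, for every $M\ge1$,
\begin{equation}\label{eq-initial}
\begin{aligned}
R(522),\ R(521)&\ge-1+1=0, &\qquad R(342)&\ge-\tfrac12+0+1=\tfrac12,\\
R(512),\ R(511)&\ge0+1=1, & R(341)&\ge0-\tfrac12+1=\tfrac12,\\
R(432),\ R(431)&\ge-1-\tfrac12+2=\tfrac12, & R(333)&\ge\tfrac32.
\end{aligned}
\end{equation}

\subsection*{Strict positivity at the corners}
Before raising the zero weights, we need strict inequalities at $522$ and $521$. Let $\delta=\frac1{100}$.
Make the following changes, together with their images under $\Gamma$:
\begin{equation}\label{eq-delta}
w(511,5\bar11)=1-\delta,\qquad w(511,B^i)=\tfrac12(1-\delta),\qquad\rho(A,\bar A)=1-\tfrac\delta2 .
\end{equation}
The only outer endpoints of changed edges are in the orbit of $511$. Hence \eqref{eq-outer} remains true
for edges that do not meet this orbit.

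The weights at any one vertex change by at most $2\delta$ in total, and an outer point has at most nine neighbors.
By \eqref{eq-cont}, $R$ changes by at most $36\delta$ at each outer point. At the seven points in \eqref{eq-initial}
other than $522$ and $521$, we therefore still have $R\ge\frac12-36\delta>\frac\delta2$.

At $522$, the demand at $\bar A$ in the first row of Table \ref{tab-plans} has dropped by $\frac\delta2$.
So $k(522,A)\ge-1+\frac\delta2$, and $R(522)\ge\frac\delta2$.

At $521$, the move $52\bar1\mv\bar A$ in the second row must be reduced by $\frac\delta2$.
So $k(521,A)\ge-1-\frac\delta2$. The edge to $511$ makes up for this. From now on amounts are no longer doubled.
With $x=521$ and $y=511$, use the plan
\[
621\mv611,\quad522\mv512,\quad52\bar1\mv51\bar1,\quad A\mv B\am{1-\delta},\quad A\mv5\bar11\am\delta .
\]
The last move has length at most $2$, through $\tilde B$, and the others have length $1$.
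The leftovers are $1$ at $531$ and $1-2\delta$ at $5\bar11$. Thus
\[
\kappa(521,511)\ge2-\delta-1-(1-2\delta)=\delta,
\]
and $R(521)\ge(-1-\frac\delta2)+1+\delta=\frac\delta2$.

Among edges with an endpoint in $\{h\ge4\}$, only the orbit of the edge from $611$ to $511$ is affected. Use the plan
\[
621\mv521,\quad612\mv512,\quad61\bar1\mv51\bar1,\quad6\bar11\mv5\bar11\am{1-\delta}.
\]
The leftovers are $1$ at $711$, $\delta$ at $6\bar11$, and $1-\delta$ at $B$. They total $2$, so $\kappa(611,511)\ge0$.

We have shown that, for every $M\ge1$,
\begin{equation}\label{eq-strict}
R\ge\tfrac\delta2\ \text{ on }\{h=3\},\qquad R\ge0\ \text{ on }\{h\ge4\}.
\end{equation}

\subsection*{The core}
Let $|H|$ be the number of vertices of $H$, and replace every zero weight by
\[
\varepsilon=10^{-6}(1+|H|)^{-1}.
\]
All these edges lie in the core, so $R$ is unchanged on $\{h\ge4\}$. The weights at a vertex $D^i$ change by at most
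$(142+2|H|)\varepsilon$ in total, and a point with $h=3$ has at most six neighbors in the core.
By \eqref{eq-cont}, its scalar curvature drops by at most $6(142+2|H|)\varepsilon<\frac\delta2$.
By \eqref{eq-strict}, we now have $R\ge0$ at all outer points, for every $M\ge1$.

Finally, let $x$ be a core vertex with twin $x^*$. The two have the same other neighbors, with the same weights.
The plan that fixes every supply gives $\kappa(x,x^*)\ge2M$. For any other neighbor $y$ of $x$, apply \eqref{eq-plan}
with $\pi=0$. The supply $M$ at $x^*$ costs nothing, because $x^*\sim y$. If $y$ is in the core, the demand $M$ at its twin
$y^*$ also costs nothing, because $y^*\sim x$. So $\kappa(x,y)$ has a lower bound independent of $M$, and
\[
R(x)\ge2M-c
\]
with $c$ depending only on $H$. Choosing $M>c/2$ makes $R$ positive on the core.
(For empty $H$ there are at most $147$ such neighbors $y$, each with $\kappa(x,y)\ge-11$, so $M=1000$ suffices.)

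The graph $G$ is connected, simple and locally finite, its weights are positive, and $R\ge0$ everywhere.
Outside a cube it is the standard grid. Hence it is asymptotically flat, and the two sums in \eqref{eq-mass} agree for large $r$.
It is not the standard grid, since $R>0$ on the core. This proves Theorem A. \qed

\section{Calculation on diagonal slices}

We return to the usual coordinates on $\Z^n$ and prove Theorem B. Given $x$ and $i$, choose $j\ne i$ and a sign $s$
with $sx_j\ge0$. Since $a_i\to0$ at infinity, \eqref{eq-Abs} gives, for large $|x|$,
\begin{equation}\label{eq-decay}
|a_i(x)|\le\sum_{l\ge0}\Abs(x+lse_j)\le c\sum_{l\ge0}(|x|^2+l^2)^{-p/2}=O(|x|^{1-p}).
\end{equation}
The sets $E_r$ and $\widetilde E_r$ both have $2n(2r+1)^{n-1}$ elements. The difference in \eqref{eq-mass} is therefore
$O(r^{n-p})$, and $\m(G)=0$.

Now suppose that $R\ge0$ outside a finite set. Far from $K$, the curvature of $G$ is that of the weighted grid, because
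\eqref{eq-kappa} involves only distances of at most $3$. By \cite[Corollary 2.2]{HMZ}, the scalar curvature of a weighted grid is
\begin{equation}\label{eq-grid-R}
R(x)=\sum_{i=1}^n\big(a_i(x+e_i)-a_i(x)-a_i(x-e_i)+a_i(x-2e_i)\big)-\Abs(x).
\end{equation}
Let $\Sigma_t=\{x\in\Z^n: x_1+\dots+x_n=t\}$. For $i\ne j$, put
\[
U_i(t)=\sum_{x\in\Sigma_t}a_i(x),\qquad T_{ij}(t)=\sum_{x\in\Sigma_t}|a_i(x+e_j)-a_i(x)|.
\]
These sums converge absolutely by \eqref{eq-decay}, since $p-1>n-1$. Moreover,
\begin{equation}\label{eq-UT}
|U_i(t+1)-U_i(t)|\le T_{ij}(t)\quad\text{for every }j\ne i .
\end{equation}
Summing \eqref{eq-grid-R} over $\Sigma_t$ and using \eqref{eq-UT}, we find for all large $t$ that
\[
\begin{split}
0\le\sum_{x\in\Sigma_t}R(x)=\ &\sum_i\big(U_i(t+1)-U_i(t)-U_i(t-1)+U_i(t-2)\big)\\
&-\sum_{i\ne j}\big(T_{ij}(t)+2T_{ij}(t-1)+T_{ij}(t-2)\big)\\
\le\ &-2\sum_{i\ne j}T_{ij}(t-1).
\end{split}
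\]
Hence $a_i(x+e_j)=a_i(x)$ whenever $i\neq j$ and $x_1+\dots+x_n$ is large. Since $a_i\to0$, it follows that $a_i(x)=0$ at such points.
The hypotheses are invariant under reflections of the coordinates. So $w=1$ wherever one of the $2^n$ sums
$\pm x_1\pm\dots\pm x_n$ is large, that is, outside a finite set. This proves Theorem B. \qed

\section{Relation to the scalar curvature in \cite{Ollivier10}}\label{sec-weighted}

In \cite[Problem Q]{Ollivier10}, Ollivier suggested defining scalar curvature by averaging $\kappa(x,\cdot)$ against the
transition measure at $x$. Up to a positive factor, the corresponding quantity here is
\[
S(x)=\sum_{y\sim x}w(x,y)\kappa(x,y).
\]
Replacing $R$ by $S$ does not restore rigidity: \emph{for every $n\ge2$, there is a finite modification of the standard grid
with $S\ge0$ everywhere and $S>0$ somewhere.}

Let $\Omega=\{0,1,2\}^n$ and $a=\frac1{2n}$. Give the lattice edges inside $\Omega$ the weight $1-a$, and join all remaining
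pairs of points of $\Omega$ by edges of weight $\varepsilon$. All other weights stay equal to $1$.
A lattice edge with neither endpoint in $\Omega$ has $\kappa\ge0$ for every $\varepsilon$, by the plan used for \eqref{eq-outer}.
We estimate the other lattice edges at $\varepsilon=0$.

Suppose $y$ and $y+e$ are both in $\Omega$. For each $e'\perp e$, send the whole supply at $y+e'$ to $y+e+e'$, where the demand
is the same. One of the points $y-e$ and $y+2e$ is in $\Omega$, and its leftover costs nothing. By \eqref{eq-plan},
\[
\kappa(y,y+e)\ge2(1-a)-1\ge a .
\]

Suppose next that $y\in\Omega$ and $x=y+e\notin\Omega$. For each $e'\perp e$, send $w(y,y+e')$ from $x+e'$ to $y+e'$.
If $y+e'\in\Omega$, send the remaining amount $a$ from $x+e'$ to $y-e$, which is at distance at most $2$.
This happens for $l\le2(n-1)$ directions, so $la\le1-a$ and the demand at $y-e$ is not exceeded. By \eqref{eq-plan},
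\[
\kappa(x,y)\ge2-la-1-(1-a-la)=a .
\]

Thus, at $\varepsilon=0$, we have $S\ge a(1-a)$ on $\Omega$ and at its neighbors. By \eqref{eq-cont}, $S$ stays positive
at these finitely many vertices for small $\varepsilon>0$. At all other vertices $S\ge0$, as claimed.

\begin{thebibliography}{10}

\bibitem{HMZ} B. Hua, F. M\"unch and H. Zhang,
\emph{Some variants of discrete positive mass theorems on graphs}, arXiv:2307.08334.

\bibitem{JL} J. Jost and S. Liu,
\emph{Ollivier's Ricci curvature, local clustering and curvature-dimension inequalities on graphs},
Discrete Comput. Geom. \textbf{51} (2014), 300--322.

\bibitem{LLY} Y. Lin, L. Lu and S.-T. Yau,
\emph{Ricci curvature of graphs}, Tohoku Math. J. (2) \textbf{63} (2011), 605--627.

\bibitem{Miao} P. Miao,
\emph{Measuring mass via coordinate cubes}, Comm. Math. Phys. \textbf{379} (2020), 773--783.

\bibitem{MW} F. M\"unch and R. K. Wojciechowski,
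\emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds},
Adv. Math. \textbf{356} (2019), 106759.

\bibitem{Ollivier09} Y. Ollivier,
\emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{Ollivier10} Y. Ollivier,
\emph{A survey of Ricci curvature for metric spaces and Markov chains},
Adv. Stud. Pure Math. \textbf{57} (2010), 343--381.

\bibitem{SY} R. Schoen and S.-T. Yau,
\emph{On the proof of the positive mass conjecture in general relativity},
Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{Witten} E. Witten,
\emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
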